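# A wavelet-free proof of the recovery guarantees for TV minimization in compressive imaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adcock, Dexter and Xu proved uniform, stable and robust recovery guarantees for Total Variation (TV) minimization from variable density Fourier and Walsh samples. We give a short proof of their results whose only external ingredient is Hoeffding's inequality. It uses neither wavelets nor the restricted isometry property. Instead, summation by parts expresses each nonconstant measurement as a bounded linear functional of the gradient, and one elementary sampling lemma does the rest. The argument also lowers the number of measurements. For gradient sparsity $s\ge\log N$ and a suitable density, $m\gtrsim s\log^2(s)\log^2(N)$ samples suffice in two dimensions, and $m\gtrsim_d s\log^2(s)\log(N)$ suffice in $d\ge3$ dimensions.

## 1. Introduction

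In compressive imaging, a $d$-dimensional image $x$ with $N^d$ pixels is observed through $m\ll N^d$ noisy measurements $y=Ax+e$. When the gradient of $x$ is close to $s$-sparse, a standard reconstruction is a solution $\hat x$ of

$$\min_z\ \|z\|_{\mathrm{TV}}\quad\text{subject to}\quad\|Az-y\|_2\le\eta. \tag{1.1}$$

Two cases of particular practical interest are those in which $A$ consists of randomly chosen rows of the Fourier or the Walsh–Hadamard transform. Adcock, Dexter & Xu [1] determined conditions on $m$ and on the sampling density under which (1.1) then recovers all images stably and robustly. Our purpose is to prove their theorems by a much simpler route.

### 1.1. Previous work

Candès, Romberg & Tao [5] obtained exact recovery from uniform Fourier samples, using the fact that the Fourier transform diagonalizes the periodic gradient. Needell & Ward [14, 15] proved stable recovery of the image by means of strengthened Sobolev inequalities, which they derived from estimates for the Haar coefficients of functions of bounded variation (see [7]). Krahmer & Ward [11] applied this approach to two-dimensional variable density Fourier sampling, and Poon [16] proved nonuniform guarantees for a mixture of uniform and variable density samples.

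The main results of [1] are its Theorems 3.3 and 3.4 (variable density Fourier sampling, $d=1$ and $d\ge2$) and its Theorem 5.1 (Walsh sampling). We use the numbering of the arXiv version. With the best densities, the Fourier result for $d\geq2$ requires

$$m\gtrsim_d s\log^2(s)\log^4(N).$$

The proofs in [1] combine the following:

- the restricted isometry property (RIP) of bounded orthonormal systems [6];
- its implications for ordinary and jointly sparse recovery;
- the weak-$\ell^1$ decay of Haar coefficients;
- a cone estimate from [14];
- separate Fourier–Haar and Walsh–Haar coherence bounds.

The later analyses of this type that we know of, for instance [13], also pass through Haar wavelets.

Sampling estimates on $\ell^1$-balls that need no orthogonality are due to Haviv & Regev [8] and to Brugiapaglia, Dirksen, Jung & Rauhut [2]. Lee, Li, Jin & Ye [12] designed sampling densities using the pseudoinverse of the sparsifying transform. Their guarantees are nonuniform, with noise amplification that grows polynomially in the size of the problem.

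### 1.2. Contributions

**1.** We prove Theorems 3.3, 3.4 and 5.1 of [1] in full: for all the densities, dimensions and TV semi-norms treated there. None of the five ingredients listed above is used.

**2.** One inequality (Proposition 6.5) controls the image error for both transforms and in every dimension. Its proof applies a sampling lemma directly to the gradient, so no change of basis is needed.

**3.** We remove a factor of $\log^2(N)$ from the Fourier measurement condition for $d\ge2$, and a factor of $\log^2(N/s)$ from the Walsh condition. For $d\ge3$ we also admit more densities, which saves a further $\log(N)$.

The sampling lemma (Lemma 6.1) is a one-sided form of the estimates in [2, 8], and we do not claim its statement as new. We prove it in full, since the one-sided form has a very short proof. That proof uses Maurey's empirical method at dyadic levels, as in [8], and treats each level by the averaging argument of Schapire, Freund, Bartlett & Lee [17]. We also borrow the reweighting by the density from [11] and the idea of a strengthened Poincaré inequality from [14]. Bounding $\|\nabla z\|_2$ by a multiple of $\|z\|_2$, as in §7, is a step used for Gaussian measurements by Cai & Xu [4].

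### 1.3. Outline

Section 2 fixes notation. The Fourier result is stated in §3, sampling densities are discussed in §4, and the Walsh result is stated in §5. Sections 6 and 7 contain the proofs. Appendix A treats purely uniform sampling and is not needed for the main results.

## 2. Preliminaries

### 2.1. Notation

The symbols $\lesssim$ and $\gtrsim$ hide absolute constants, and a subscript $d$ allows dependence on $d$. In hypotheses on $m$, the hidden constant is assumed sufficiently large. We write $a\cdot b=\sum_l a_lb_l$, without conjugation. For a frequency $\omega$ we set $|\omega|=\max_j|\omega_j|$.

We use Hoeffding's inequality [9] in the following form, obtained by applying it to real and imaginary parts. If $Y,Y_1,\dots,Y_L$ are i.i.d. complex random variables with $|Y|\le1$, then

$$\Pr\Big(\Big|\frac1L\sum_{l=1}^LY_l-\mathbb EY\Big|>t\Big)\le4e^{-Lt^2/4}. \tag{2.1}$$

### 2.2. Images, gradients and TV semi-norms

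Let $N=2^r$ with $r\ge1$. An image is a complex function on $\{0,\dots,N-1\}^d$, extended periodically. Its partial derivatives are $\nabla_jz(t)=z(t+e_j)-z(t)$.

In the *anisotropic* case, the entries of $\nabla z$ are the $dN^d$ scalars $\nabla_jz(t)$. In the *isotropic* case, they are the $N^d$ vectors $(\nabla_jz(t))_{j=1}^d$. In either case $\|z\|_{\mathrm{TV}}$ is the sum of the Euclidean norms of the entries, and $\sigma_s(\nabla z)$ is that sum with the $s$ largest terms omitted. We write $\mathrm{TV}_a$ or $\mathrm{TV}_i$ when the choice matters.

Set $\|\nabla z\|_2^2=\sum_j\|\nabla_jz\|_2^2$. The triangle and Cauchy–Schwarz inequalities give

$$\|\nabla z\|_2\le2\sqrt d\,\|z\|_2,\qquad\Big(\sum_j\|\nabla_jz\|_1^2\Big)^{1/2}\le\|z\|_{\mathrm{TV}_i}\le\|z\|_{\mathrm{TV}_a}\le\sqrt d\,\|z\|_{\mathrm{TV}_i}. \tag{2.2}$$

### 2.3. The Fourier and Walsh–Hadamard transforms

Both transforms have the form

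$$Uz(\omega)=\sum_tu_\omega(t)z(t),\qquad u_\omega(t)=\prod_{j=1}^du_{\omega_j}(t_j).$$

For the Fourier transform $U=F$, we take $u_a(\tau)=e^{-2\pi\mathrm ia\tau/N}$ with $-N/2<a\le N/2$. For the sequency-ordered Walsh transform $U=H$, we take $0\le a<N$ and

$$u_a(\tau)=(-1)^{\sum_{i\ge1}(a_i+a_{i+1})\tau_i},\qquad a=\sum_{i\ge1}a_i2^{i-1},\quad\frac\tau N=\sum_{i=1}^r\tau_i2^{-i}.$$

Here $a_i,\tau_i$ are binary digits, with $\tau_i=0$ for $i>r$. In both cases $|u_\omega|=1$, and Parseval's identity reads

$$\|z\|_2^2=N^{-d}\sum_\omega|Uz(\omega)|^2. \tag{2.3}$$

Given frequencies $\omega^1,\dots,\omega^m$, the measurement matrix is defined by

$$Az=m^{-1/2}\big(Uz(\omega^i)\big)_{i=1}^m.$$

Thus $A$ has $m$ rows, as in [1], and a frequency drawn twice contributes two of them.

## 3. Main results on Fourier sampling

We measure a probability distribution $p=(p_\omega)$ on the frequencies, with all $p_\omega>0$, against the weights

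$$w_0=1,\qquad w_\omega=\begin{cases}|\omega|^{-1},&d=1,\\ N^{2-d}|\omega|^{-2},&d\ge2,\end{cases}\qquad(\omega\ne0).$$

Define

$$\Lambda=\Lambda(p)=\max_\omega\frac{w_\omega}{p_\omega}. \tag{3.1}$$

Note that $\Lambda\ge1$ and that $w_\omega\ge N^{-d}$ for all $\omega$.

**Theorem 3.1 (Variable density Fourier sampling).** *Let $d\ge1$, $0<\varepsilon<1$, $s\ge2$ and $m\le N^d$. Draw $m/2$ Fourier frequencies i.i.d. from the uniform distribution and $m/2$ i.i.d. from $p$. Suppose that*

$$m\gtrsim_d\Lambda s\,\big(\log^2(\Lambda s)\log N+\log(\varepsilon^{-1})\big). \tag{3.2}$$

*Then, with probability at least $1-\varepsilon$, the following holds for both TV semi-norms. For every image $x$ and every $y=Ax+e$ with $\|e\|_2\le\eta$, each minimizer $\hat x$ of (1.1) satisfies*

$$\|\nabla\hat x-\nabla x\|_2\lesssim\frac{\sigma_s(\nabla x)}{\sqrt s}+\sqrt d\,\eta,\qquad\|\hat x-x\|_{\mathrm{TV}}\lesssim\sigma_s(\nabla x)+\sqrt{ds}\,\eta. \tag{3.3}$$

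*Moreover,*

$$\frac{\|\hat x-x\|_2}{\sqrt N}\lesssim\frac{\sigma_s(\nabla x)}s+\Big(\sqrt{\frac\Lambda N}+\frac1{\sqrt s}\Big)\eta\qquad(d=1), \tag{3.4}$$

$$\|\hat x-x\|_2\lesssim\frac{\sigma_s(\nabla x)}{\sqrt s}+\sqrt\Lambda\,\eta\qquad(d\ge2). \tag{3.5}$$

We check that this contains [1, Thms. 3.3 and 3.4]. Those theorems are stated in terms of $\Gamma=\max_\omega q_\omega^{-2}/p_\omega$. Here $q_\omega$ is the product of the $\lfloor d/2\rfloor$ largest of the numbers $\max\{1,|\omega_j|\}$, multiplied for odd $d$ by the square root of the next one. Hence $q_0=1$, and for $\omega\ne0$,

$$w_\omega\le|\omega|^{-d}\le q_\omega^{-2}.$$

It follows that $\Lambda\le\Gamma$. The hypotheses in [1] are

$$m\gtrsim\Gamma s\log(\Gamma s)\big(\log(\Gamma s)\log N+\log(2/\varepsilon)\big)\qquad(d=1),$$

$$m\gtrsim_d\Gamma s\log^2(N)\log(\Gamma s\log N)\big(\log(\Gamma s\log N)\log N+\log(2/\varepsilon)\big)\qquad(d\ge2),$$

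and each implies (3.2). The conclusions in [1] are (3.3)–(3.5) with $\Gamma$ in place of $\Lambda$ and with the same or a worse dependence on $d$.

## 4. Choice of sampling pattern

Summing $w_\omega\le\Lambda p_\omega$ over $\omega$ shows that $\Lambda\ge\sum_\omega w_\omega$, with equality when $p$ is proportional to $w$. Each nonempty shell $\{|\omega|=l\}$, $l\geq 1$, contains $\asymp_dl^{d-1}$ frequencies. The smallest possible $\Lambda$ is therefore of order $\log N$ for $d=1,2$, and is bounded in terms of $d$ alone for $d\ge3$. The same split between dimensions occurs in TV denoising [10].

**Corollary 4.1.** *Let $p$ be proportional to $w$. If $d\le2$ and $s\ge\log N$, then (3.2) holds provided*

$$m\gtrsim s\log N\,\big(\log^2(s)\log N+\log(\varepsilon^{-1})\big).$$

*If $d\ge3$, then $\Lambda\lesssim_d1$, and (3.2) holds provided*

$$m\gtrsim_ds\,\big(\log^2(s)\log N+\log(\varepsilon^{-1})\big).$$

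For $d\ge2$ this density is an inverse square law with added mass at the origin, so it is radially symmetric. By contrast, [1, §4.2] shows that radial power laws have $\Gamma\gtrsim N^{d-2}$ when $d\ge3$. Corollary 4.1 shows that this obstruction belongs to the quantity $\Gamma$ and does not preclude recovery from radial sampling. We make no claim about which density performs best on natural images.

## 5. Main results on Walsh sampling

We define $\Lambda$ by (3.1) for Walsh frequencies as well. No uniform samples are needed in the next result, which also applies to the Fourier transform.

**Theorem 5.1 (Variable density Walsh sampling).** *Let $d\ge2$, $0<\varepsilon<1$, $s\ge2$, $m\le N^d$ and $U\in\{H,F\}$. Draw $m$ frequencies i.i.d. from $p$, and suppose that (3.2) holds. Then, with probability at least $1-\varepsilon$, the bound (3.5) holds for both TV semi-norms, every $x$, every $y=Ax+e$ with $\|e\|_2\le\eta$, and every minimizer $\hat x$ of (1.1).*

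This contains [1, Thm. 5.1], which is stated in terms of $\Gamma_H=\max_\omega(1+|\omega|^d)^{-1}/p_\omega$. Since $w_\omega\le2(1+|\omega|^d)^{-1}$, we have $\Lambda\le2\Gamma_H$. Also,

$$\Gamma_H\ge\sum_\omega(1+|\omega|^d)^{-1}\ge1+\sum_{l=1}^{N-1}\frac1{2l}\gtrsim r.$$

Apply Theorem 5.1 with $rs$ in place of $s$, and use $\sigma_{rs}\le\sigma_s$ and $\log(\Lambda rs)\lesssim\log(\Gamma_Hs)$. We find that

$$m\gtrsim_d\Gamma_Hs\log N\,\big(\log^2(\Gamma_Hs)\log N+\log(\varepsilon^{-1})\big)$$

suffices for

$$\|\hat x-x\|_2\lesssim\frac{\sigma_s(\nabla x)}{\sqrt{s\log N}}+\sqrt{\Gamma_H}\,\eta.$$

This is the error bound of [1]. The measurement condition there has a further factor $\log^2(N/s)$, and a further $\log(\Gamma_Hs)$ in front of $\log(\varepsilon^{-1})$. (The former vanishes at $s=N$, and must be read as bounded below by a positive constant.)

## 6. Proofs Part I: Theorem 3.1

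### 6.1. Overview

Lemma 6.1 bounds the mean square of a bounded random linear functional by its empirical mean square, up to an $\ell^1$ error. We apply it twice, both times to derivatives of the image. With uniform samples it controls $\|\nabla z\|_2$ (§6.3). With variable density samples, after summation by parts, it controls $\|z\|_2$ (§6.4).

### 6.2. The sampling lemma

**Lemma 6.1.** *Let $X$ be a random vector in $\mathbb C^n$ that takes finitely many values and satisfies $\|X\|_\infty\le K$. Let $X_1,\dots,X_M$ be independent copies of $X$, and let $k\ge2$ and $0<\varepsilon<1$. If*

$$M\gtrsim k\big(\log^2(k)\log(2n)+\log(\varepsilon^{-1})\big),$$

*then, with probability at least $1-\varepsilon$,*

$$\mathbb E|X\cdot g|^2\le\frac{96}M\sum_{i=1}^M|X_i\cdot g|^2+\frac{K^2\|g\|_1^2}k\qquad\text{for all }g\in\mathbb C^n.$$

*Proof.* By homogeneity we may take $K=1$ and $\|g\|_1=1/2$. Then $g$ lies in the convex hull of the $4n$ vectors $\pm e_l,\pm\mathrm ie_l$, which we call atoms. Let $P$ be the law of $X$ and $P_M$ the empirical law of $X_1,\dots,X_M$. We write $\xi$ for a point in the support of $P$. Set $J=\lceil\log_4(1224k)\rceil$ and, for $1\le j\le J$,

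$$t_j=2^{-j},\qquad L_j=8J\,4^j,\qquad\nu_j=L_j\log(4n)+j+\log(\varepsilon^{-1}).$$

*Step 1: a union bound.* For a fixed set $S$,

$$\mathbb E\,e^{-MP_M(S)}=\big(1-(1-e^{-1})P(S)\big)^M\le e^{-MP(S)/2}.$$

By Markov's inequality, $P(S)\le2P_M(S)+2\nu/M$ except with probability at most $e^{-\nu}$. There are at most $(4n)^{L_j}$ averages of $L_j$ atoms. Hence, except with probability at most $\sum_j(4n)^{L_j}e^{-\nu_j}\le\varepsilon$,

$$P(|\xi\cdot h|>2t_j)\le2P_M(|\xi\cdot h|>2t_j)+2\nu_j/M \tag{6.1}$$

for every $j$ and every average $h$ of $L_j$ atoms. Fix a sample for which this holds.

*Step 2: passing from $h$ to $g$.* Let $h$ be the average of $L_j$ i.i.d. random atoms with mean $g$. By (2.1), for each $\xi$,

$$\Pr\nolimits_h\big(|\xi\cdot h-\xi\cdot g|>t_j\big)\le4e^{-2J}\le\delta:=4^{1-J}.$$

Consequently

$$\mathbf 1_{\{|\xi\cdot g|>3t_j\}}-\delta\ \le\ \Pr\nolimits_h(|\xi\cdot h|>2t_j)\ \le\ \mathbf 1_{\{|\xi\cdot g|>t_j\}}+\delta.$$

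Averaging (6.1) over $h$ therefore gives

$$P(|\xi\cdot g|>3t_j)\le2P_M(|\xi\cdot g|>t_j)+3\delta+2\nu_j/M. \tag{6.2}$$

*Step 3: summing the levels.* For $0\le a\le1$,

$$a^2\le9t_J^2+36\sum_{j=1}^Jt_j^2\,\mathbf 1_{\{a>3t_j\}},\qquad\sum_{j=1}^Jt_j^2\,\mathbf 1_{\{a>t_j\}}\le\frac43a^2.$$

For the first inequality, note that the least $j$ with $a>3t_j$, if there is one, has $a\le6t_j$. The second is a geometric sum. Take $a=|\xi\cdot g|$, integrate the first inequality against $P$, insert (6.2), and integrate the second against $P_M$. Since $\sum_jt_j^2\le1/3$, we obtain

$$\mathbb E|X\cdot g|^2\le\frac{96}M\sum_{i=1}^M|X_i\cdot g|^2+153\cdot4^{-J}+\frac{72}M\sum_{j=1}^J4^{-j}\nu_j.$$

The middle term is at most $1/(8k)$, by the choice of $J$. We also have

$$\sum_j4^{-j}\nu_j\le9J^2\log(4n)+\log(\varepsilon^{-1})$$

and $J\lesssim\log k$, so the last term is at most $1/(8k)$, by the condition on $M$. Their sum is at most $1/(4k)=\|g\|_1^2/k$. ∎

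In both applications, $M\ge m/2$ of the rows of $A$ are i.i.d., and we list these first. Then

$$\frac1M\sum_{i=1}^M|Uz(\omega^i)|^2\le2\|Az\|_2^2. \tag{6.3}$$

Burstein, Iosevich & Krause [3] recently saved one more logarithm in the RIP for flat orthogonal matrices, by a longer argument. We do not use their result.

### 6.3. Gradient recovery

We begin with the usual consequence of minimality in (1.1).

**Lemma 6.2.** *Suppose that, for some $\beta>0$,*

$$\|\nabla z\|_2\le\beta\|Az\|_2+\frac{\|z\|_{\mathrm{TV}}}{4\sqrt s}\qquad\text{for all }z. \tag{6.4}$$

*If $y=Ax+e$, $\|e\|_2\le\eta$ and $\hat x$ solves (1.1), then $z=\hat x-x$ satisfies*

$$\|Az\|_2\le2\eta,\qquad\|z\|_{\mathrm{TV}}\le4\sigma_s(\nabla x)+8\beta\sqrt s\,\eta,\qquad\|\nabla z\|_2\le\frac{\sigma_s(\nabla x)}{\sqrt s}+4\beta\eta.$$

*Proof.* Both $x$ and $\hat x$ are feasible, so $\|Az\|_2\le2\eta$. Put $\sigma=\sigma_s(\nabla x)$, and let $\Delta$ index the $s$ largest entries of $\nabla x$. Write $\|z\|_{\mathrm{TV}}=a+b$, where $a$ collects the entries of $\nabla z$ in $\Delta$ and $b$ collects the others. By minimality and the triangle inequality,

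$$\|x\|_{\mathrm{TV}}\ge\|x+z\|_{\mathrm{TV}}\ge(\|x\|_{\mathrm{TV}}-\sigma-a)+(b-\sigma).$$

Thus $b\le a+2\sigma$. Since $a\le\sqrt s\|\nabla z\|_2$, inequality (6.4) gives

$$\|z\|_{\mathrm{TV}}\le2\sqrt s\|\nabla z\|_2+2\sigma\le4\beta\sqrt s\,\eta+\tfrac12\|z\|_{\mathrm{TV}}+2\sigma.$$

This proves the second bound. Inserting it into (6.4) proves the third. ∎

**Proposition 6.3.** *Let $U=F$, and let $M\ge m/2$ of the frequencies be i.i.d. uniform. If*

$$m\gtrsim s\big(d\log^2(s)\log N+\log(\varepsilon^{-1})\big),$$

*then, with probability at least $1-\varepsilon$, (6.4) holds for both semi-norms with $\beta=28\sqrt d$.*

*Proof.* Apply Lemma 6.1 with $X=u_\omega$ for uniform $\omega$, $K=1$ and $k=16s$. By (2.3), $\mathbb E|X\cdot g|^2=\|g\|_2^2$. Take $g=\nabla_jz$ and note that

$$|F\nabla_jz(\omega)|=|e^{2\pi\mathrm i\omega_j/N}-1|\,|Fz(\omega)|\le2|Fz(\omega)|.$$

Together with (6.3), this gives

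$$\|\nabla_jz\|_2^2\le768\|Az\|_2^2+\frac{\|\nabla_jz\|_1^2}{16s}.$$

Sum over $j$, use (2.2), and take square roots. ∎

### 6.4. Image recovery

The next lemma takes the place of the wavelet estimates. In this subsection we regard $\nabla z$ as a vector in $\mathbb C^{dN^d}$, so that $\|\nabla z\|_1=\|z\|_{\mathrm{TV}_a}$.

**Lemma 6.4 (Summation by parts).** *Let $U\in\{F,H\}$. For each $\omega\ne0$ there is a vector $b_\omega\in\mathbb C^{dN^d}$ with*

$$Uz(\omega)=b_\omega\cdot\nabla z\quad\text{for all }z,\qquad\|b_\omega\|_\infty\le N/|\omega|.$$

*Proof.* For a one-dimensional frequency $a\ne0$, set $V_a(\tau)=\sum_{\tau'=0}^\tau u_a(\tau')$. We claim that $V_a(N-1)=0$ and $|V_a|\le N/|a|$.

In the Fourier case $V_a$ is a geometric sum. It vanishes over a full period, and $|V_a|\le1/|\sin(\pi a/N)|\le N/(2|a|)$.

In the Walsh case, let $2^{l-1}\le a<2^l$. Then $u_a(\tau)$ equals $(-1)^{\tau_l}$ times a function of $\tau_1,\dots,\tau_{l-1}$. So on each dyadic block of length $2^{1-l}N$, it is constant on the two halves and takes opposite values on them. Every block sums to zero, and $|V_a|\le2^{-l}N<N/a$. This proves the claim.

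Since $V_a(N-1)=0$, the identity $u_a(\tau)=V_a(\tau)-V_a(\tau-1)$ holds periodically. Choose $j$ with $|\omega_j|=|\omega|$ and sum by parts in $t_j$:

$$Uz(\omega)=-\sum_tV_{\omega_j}(t_j)\prod_{i\ne j}u_{\omega_i}(t_i)\ \nabla_jz(t).$$

The coefficients on the right, padded with zeros, form $b_\omega$. ∎

**Proposition 6.5 (Sampled Poincaré inequality).** *Let $U\in\{F,H\}$, let $k\ge2$ be an integer, and let $m\le N^d$. Suppose that $M\ge m/2$ of the frequencies are i.i.d. from $p$, and that*

$$m\gtrsim_d\Lambda k\big(\log^2(\Lambda k)\log N+\log(\varepsilon^{-1})\big).$$

*Then, with probability at least $1-\varepsilon$, every $z$ satisfies*

$$\|z\|_2\le14\sqrt\Lambda\,\|Az\|_2+\|z\|_{\mathrm{TV}_a}\cdot\begin{cases}\sqrt N/k,&d=1,\\1/\sqrt k,&d\ge2.\end{cases}$$

*Proof.* Let $R=k$ if $d=1$ and $R=1$ if $d\ge2$. We split the sum (2.3) at $|\omega|=R$.

*Low frequencies.* There are fewer than $2R$ frequencies with $|\omega|<R$, and each has $p_\omega\ge1/(\Lambda R)$. The probability that one of them is never drawn is at most $2Re^{-M/(\Lambda R)}\le\varepsilon/2$. If all of them are drawn, then

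$$N^{-d}\sum_{|\omega|<R}|Uz(\omega)|^2\le\frac m{N^d}\|Az\|_2^2\le\|Az\|_2^2. \tag{6.5}$$

*High frequencies.* Draw $\omega$ from $p$, and put

$$X=\frac{b_\omega}{\sqrt{N^dp_\omega}}\ \text{ if }|\omega|\ge R,\qquad X=0\ \text{ otherwise}.$$

By Lemma 6.4 and (3.1), for $|\omega|\geq R$,

$$\|X\|_\infty^2\le\frac{N^{2-d}}{|\omega|^2p_\omega}\le K^2:=\begin{cases}\Lambda N/k,&d=1,\\\Lambda,&d\ge2.\end{cases}$$

Lemma 6.4 also gives

$$\mathbb E|X\cdot\nabla z|^2=N^{-d}\sum_{|\omega|\ge R}|Uz(\omega)|^2,\qquad|X\cdot\nabla z|^2\le\Lambda|Uz(\omega)|^2,$$

where the inequality uses $\Lambda p_\omega\ge w_\omega\ge N^{-d}$. Apply Lemma 6.1 with $n=dN^d$, with $\Lambda k$ in place of $k$, and with $g=\nabla z$. By (6.3), with probability at least $1-\varepsilon/2$, every $z$ satisfies

$$N^{-d}\sum_{|\omega|\ge R}|Uz(\omega)|^2\le192\Lambda\|Az\|_2^2+\frac{K^2}{\Lambda k}\|z\|_{\mathrm{TV}_a}^2.$$

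Add (6.5) and take square roots, using $1+192\Lambda\le14^2\Lambda$. ∎

*Proof of Theorem 3.1.* By (3.2), Proposition 6.3 and Proposition 6.5 with $k=d^2s$ each apply with failure probability $\varepsilon/2$. Suppose that both conclusions hold, and let $z=\hat x-x$. Lemma 6.2 with $\beta=28\sqrt d$ gives (3.3) and $\|Az\|_2\le2\eta$. Proposition 6.5 and (2.2) give

$$\|z\|_2\le28\sqrt\Lambda\,\eta+\|z\|_{\mathrm{TV}}\cdot\begin{cases}\sqrt N/s,&d=1,\\1/\sqrt{ds},&d\ge2.\end{cases}$$

Substituting the TV bound from (3.3) yields (3.4) and (3.5). ∎

## 7. Proofs Part II: Theorem 5.1

The Walsh transform does not diagonalize the gradient, so Proposition 6.3 is unavailable. For $d\ge2$, however, Proposition 6.5 already implies (6.4).

*Proof of Theorem 5.1.* Apply Proposition 6.5 with $k=64d^2s$. By (2.2), with probability at least $1-\varepsilon$,

$$\|z\|_2\le14\sqrt\Lambda\,\|Az\|_2+\frac{\|z\|_{\mathrm{TV}}}{8\sqrt{ds}}\qquad\text{for all }z. \tag{7.1}$$

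Since $\|\nabla z\|_2\le2\sqrt d\|z\|_2$, this gives (6.4) with $\beta=28\sqrt{d\Lambda}$. Inserting the bounds of Lemma 6.2 into (7.1), we conclude that

$$\|\hat x-x\|_2\le\frac{\sigma_s(\nabla x)}{2\sqrt{ds}}+56\sqrt\Lambda\,\eta.\qquad∎$$

## Appendix A. Uniform random Fourier sampling

Theorems 3.1 and 3.2 of [1] concern $m-1$ uniform frequencies together with the zero frequency, where $2\le m\le N^d$. Under the condition on $m$ in Proposition 6.3, that proposition and Lemma 6.2 give the gradient bounds (3.3) for this scheme too. The image bounds follow from a form of the classical Poincaré inequality,

$$\|z\|_2^2\le\|Az\|_2^2+(1+4dN^{2-d})\|z\|_{\mathrm{TV}_a}^2. \tag{A.1}$$

To prove (A.1), split (2.3) into three parts. The zero frequency contributes at most $\|Az\|_2^2$. By Lemma 6.4, the frequencies with exactly one nonzero coordinate contribute at most $4dN^{2-d}\|z\|_{\mathrm{TV}_a}^2$.

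For the remaining frequencies we use Gagliardo's argument. Let $Q_j$ subtract the mean along each line in direction $j$. This is the orthogonal projection onto the frequencies with $\omega_j\ne0$. We have $|Q_jz(t)|\le G_j(t)$, where $G_j(t)$ is the sum of $|\nabla_jz|$ over that line through $t$. Since $G_j$ does not depend on $t_j$, for $i\ne j$,

$$\|Q_iQ_jz\|_2^2=\langle Q_iz,Q_jz\rangle\le\sum_tG_i(t)G_j(t)\le\|\nabla_iz\|_1\|\nabla_jz\|_1.$$

Summing over $i<j$ completes the proof of (A.1).

Combining (A.1) with (3.3) gives

$$N^{-1/2}\|\hat x-x\|_2\lesssim\sigma_s(\nabla x)+\sqrt s\,\eta\quad(d=1),\qquad\|\hat x-x\|_2\lesssim_d\sigma_s(\nabla x)+\sqrt s\,\eta\quad(d\ge2).$$

These are the bounds of [1], except that [1, Thm. 3.2] displays a factor $2^{-d/2}$, which we do not recover. That factor cannot hold with a constant independent of $d$. Take $N=s=2$, $\varepsilon=1/2$, $m\asymp d$ and $\eta=0$, and let $x\ne0$ be a vector in $\ker A$ supported on $m+1$ pixels. Then $\hat x=0$ is a minimizer, while $\sigma_s(\nabla x)\le2d\sqrt{m+1}\,\|x\|_2$.
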